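\documentclass[aps,amsfonts,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Effective Field Theory for Shallow Poles to All Orders,\\ with or without Resonance Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We renormalize, to all orders, the effective field theory for nonrelativistic $s$-wave scattering with any number $N$ of shallow poles, using Hermitian, energy-independent interactions and a general separable cutoff. With $n_d$ non-ghost dimer fields and contact interactions with up to $2K$ derivatives, the possible leading-order amplitudes are exactly those with $N\le 2n_d+K+1$ for which $-k\cot\delta$ is a rational Wigner $R$ function of the energy. Each dimer field can thus be traded for four derivatives. Through order $\nu$ of distorted-wave perturbation theory, $N+\lceil\nu/2\rceil$ low-energy constants are necessary and sufficient. We bound the residual cutoff dependence uniformly in the resonance widths, so that broad and narrow resonances are covered together. As an application, we give in closed form a dimerless potential for a resonance accompanied by an amplitude zero. We also show that a broad resonance with such a zero is realized by a toy model with three delta shells, but not by a well with a single shell.
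\end{abstract}


\maketitle

\section{Introduction}
\label{intro}

The low-energy scattering of two particles is shaped by the poles of the $S$ matrix that lie closest to threshold. When the pole momenta are small compared to the inverse range of the force, an effective field theory (EFT) with contact interactions applies; see Ref.~\cite{review} for a review. A few interactions are iterated at leading order (LO) to generate the poles, and the others are added in perturbation theory. The result is model independent only if the dependence on the regulator can be removed at every order.

For one shallow bound or virtual state, LO consists of the contact interaction without derivatives \cite{vK99,KSW}. Resonances are usually described with an auxiliary ``dimer'' field \cite{Kaplan,BHvK,Gelman,Alhakami}. Two poles can also be obtained without it, by iterating the two-derivative interaction \cite{PBC,HSFvK,vK22}. The cutoff can then be removed only if the effective range is not positive. This form of the Wigner bound \cite{Wigner55,PC} persists for any fixed number of derivatives \cite{PBC}, although at finite cutoff it weakens as derivatives are added \cite{BBB}. Momentum-dependent potentials are also known to have a rich set of renormalization-group fixed points \cite{BEG}.

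The work closest to ours is that of Habashi, Fleming, and van Kolck \cite{HFvK}. With one dimer field they renormalized, up to next-to-leading order (NLO), the amplitudes for a broad resonance, for a narrow resonance with its accompanying zero, and for a broad resonance with a fine-tuned zero. In each case a non-ghost dimer placed the resonance in the lower half of the momentum plane. They did not carry out higher orders, and they left two problems open. One is to formulate the two cases with a zero without the dimer. The other is to decide whether some potential produces a broad resonance together with a zero.

There are other ways to describe several poles. One can add dimer fields \cite{BKZ,SYLvK,GK}, a construction related to point interactions with internal structure \cite{Fewster,KP}. If the vertices are allowed to depend on energy, the two-body amplitude can be matched algebraically to all orders \cite{KSW,GK,PV}, but such vertices are hard to use in many-body methods. Alternatively, rational $S$ matrices follow from separable potentials that carry some of the poles in their form factors \cite{BFSvK}, which amounts to resumming infinitely many derivatives. These approaches do not determine what a Hermitian Hamiltonian with finitely many derivatives can produce when its cutoff is removed.

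Here we answer this question and extend the renormalization of Ref.~\cite{HFvK} to any number of poles and to all orders, with or without dimers. We also solve the two problems left open there. Our tool is the basis of orthogonal polynomials in which the kinetic energy is tridiagonal. It is familiar from the $J$-matrix method \cite{HY}, from the tridiagonal potentials built with that method \cite{ISTP}, and from chain mappings of open quantum systems \cite{Chin}. In this basis, derivative interactions turn out to contain dimers in disguise.

The EFT and its tridiagonal form are set up in Sec.~\ref{eft}. In Sec.~\ref{lo} we find all possible LO amplitudes and the number of derivatives each one requires. Section~\ref{sub} contains the renormalization to all orders. The dimerless potential for a resonance with a zero is given in Sec.~\ref{zero}, and local potentials are discussed in Sec.~\ref{toy}. Section~\ref{concl} summarizes the results.

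\section{EFT with and without resonance fields}
\label{eft}

\subsection{Poles and interactions}

We consider the $s$-wave scattering of two particles of mass $m$ at energy $k^2/m$, and write
\begin{equation}
\kappa=-ik\,,\qquad s=\kappa^2=-k^2\,.
\end{equation}
The lower half of the $k$ plane is ${\rm Re}\,\kappa<0$. As in Refs.~\cite{Hu,vanKampen,HFvK}, the $S$ matrix of an underlying theory with $N$ shallow poles is split into poles and background,
\begin{equation}
S=1-\frac{imk}{2\pi}\,T=e^{2\chi(\kappa)}\,\frac{P(-\kappa)}{P(\kappa)}\,,
\qquad
\chi(\kappa)=\sum_{j\ge1}c_j\,\kappa^{2j-1}\,,\qquad |c_j|\le M_{hi}^{1-2j}\,.
\label{target}
\end{equation}
Here $P$ is a real monic polynomial of degree $N$ whose zeros satisfy $|\kappa|\le M_{lo}$. The $c_j$ are real, and their bound defines the breakdown scale $M_{hi}\gg M_{lo}$. In the expansion in powers of $1/M_{hi}$, the pole factor is LO and $c_j$ first appears at order $2j-1$.

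Writing $P(\kappa)=P_e(s)+\kappa P_o(s)$, the pole factor alone gives
\begin{equation}
k\cot\delta=F(s)\equiv P_e(s)/P_o(s)\,.
\end{equation}
We call $P$ \emph{admissible} if $P=1$, or if $P_e$ and $P_o$ have no common zero and ${\rm Im}\,F\ge0$ for ${\rm Im}\,s>0$. For a real rational function the last condition is equivalent to
\begin{equation}
F(s)=F_\infty+ws-\sum_i\frac{\gamma_i}{s+z_i}\,,\qquad w\ge0\,,\quad\gamma_i>0\,,
\label{Rfun}
\end{equation}
with real $F_\infty$ and distinct real $z_i$. That is, $-F$ is an $R$ function of $k^2$ \cite{Wigner51,vanKampen}. One has $w=0$ for odd $N$ and $w>0$ for even $N$. Equation~\eqref{Rfun} shows that admissibility survives small changes in $P$ at fixed degree. The amplitude has zeros at $k^2=z_i$.

All resonances of an admissible $P$ lie in the lower half-plane. Indeed, a zero of $P$ obeys $F(\kappa^2)=-\kappa$. If ${\rm Im}\,\kappa>0$ and ${\rm Re}\,\kappa\ge0$, the imaginary part of the left side is nonnegative and that of the right side is negative. The case ${\rm Im}\,\kappa<0$ follows by conjugation.

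The EFT contains the most general contact potential with at most $2K$ derivatives,
\begin{equation}
\langle\vec p\,'|V|\vec p\,\rangle=\frac{4\pi}{m}\,f(p'^2/\Lambda^2)\,f(p^2/\Lambda^2)\sum_{i+j\le K}C_{ij}\,p'^{2i}p^{2j}\,,
\label{pot}
\end{equation}
with real low-energy constants (LECs) $C_{ij}=C_{ji}$. The value $K=-1$ stands for no contact term. The regulator $f$ is real, bounded, and analytic near the origin, with $f(0)=1$, and it decays faster than any power. Sharp and Gaussian cutoffs are examples. We also allow $n_d\ge0$ dimer fields with positive kinetic terms and a real symmetric matrix of residual masses. Each couples to the pair through $f(p^2/\Lambda^2)$ times a real polynomial in $p^2$ of fixed degree. All LECs may depend on $\Lambda$.

The basic loop integral is
\begin{equation}
I_0(\kappa)=\frac2\pi\int_0^\infty\!dp\,\frac{p^2f^2(p^2/\Lambda^2)}{p^2+\kappa^2}=L_1-\kappa+{\cal O}(\kappa^2/\Lambda)\,,
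\qquad
L_j=\frac2\pi\int_0^\infty\!dp\,p^{j-1}f^2(p^2/\Lambda^2)\,,
\end{equation}
with $L_j\propto\Lambda^j$ for $j\ge1$. It continues analytically from ${\rm Re}\,\kappa>0$ to a neighborhood of $\kappa=0$, where
\begin{equation}
I_0(-\kappa)-I_0(\kappa)=2\kappa f^2(k^2/\Lambda^2)\,.
\label{disc}
\end{equation}
Both facts follow by subtracting $f^2(k^2/\Lambda^2)$ from $f^2(p^2/\Lambda^2)$ on a small interval around $p=0$.

\subsection{Chain representation}
\label{chain}

Let $H$ be $m$ times the Hamiltonian, so that $H_0=p^2$, and use the measure $(2/\pi)p^2dp$. Orthonormalization of $f,p^2f,p^4f,\ldots$ gives states $|j\rangle=e_j(p^2)f$, where $e_j$ is a polynomial of degree $j$. We refer to them as sites $j=0,1,\ldots$, and to the dimers as sites $j=-n_d,\ldots,-1$. By the three-term recurrence for orthogonal polynomials, $H_0$ is tridiagonal, with entries
\begin{equation}
\bar b_j=\langle j|H_0|j\rangle\,,\qquad \bar t_j=\langle j-1|H_0|j\rangle>0\,.
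\end{equation}
The change of basis is triangular. The potentials \eqref{pot} are therefore exactly the real symmetric matrices with $\langle i|V|j\rangle=0$ for $i+j>K$.

Let $G_j(\kappa)$ be the expectation value in $|j\rangle$ of the inverse of $H_0+s$, after $H_0$ is projected onto the orthogonal complement of $|0\rangle,\ldots,|j-1\rangle$. Elimination of one site gives
\begin{equation}
G_0=\frac{I_0}{L_3}\,,\qquad \frac1{G_j}=\bar b_j+s-\bar t_{j+1}^{\,2}\,G_{j+1}\,.
\label{Grec}
\end{equation}
Since $H_0\ge0$, each $G_j$ is positive and decreasing for $\kappa>0$. Induction on Eq.~\eqref{Grec} then shows that $G_j$ is analytic near $\kappa=0$, with
\begin{equation}
G_j(0)>0\,,\qquad \rho_j\equiv-G_j'(0)>0\,.
\end{equation}
The products $\Omega_j=G_0\cdots G_{j-1}$, with $\Omega_0=1$, obey
\begin{equation}
\Omega_j=(\bar b_j+s)\,\Omega_{j+1}-\bar t_{j+1}^{\,2}\,\Omega_{j+2}\,,
\label{Orec}
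\end{equation}
so all of them are analytic wherever $I_0$ is.

Suppose that the interactions involve only sites $j<l$, and let ${\sf H}$ be the matrix of $H$ on those sites, dimers included. Then
\begin{equation}
S=\frac{D(-\kappa)}{D(\kappa)}\,,\qquad
D(\kappa)=\Omega_l\,\det\!\left({\sf H}+s-\bar t_l^{\,2}G_l\,|l-1\rangle\langle l-1|\right).
\label{Jost}
\end{equation}
To see this, eliminate the dimers, which leaves an $l\times l$ potential matrix ${\cal C}$ that is even in $\kappa$. With ${\cal G}_{ij}=\langle i|(H_0+s)^{-1}|j\rangle$ and the vector $e=(e_j(k^2))$, the Lippmann--Schwinger equation gives $S=1+2\kappa f^2e^T(1+{\cal CG})^{-1}{\cal C}e$. Equation~\eqref{disc} implies ${\cal G}(-\kappa)-{\cal G}(\kappa)=2\kappa f^2ee^T$. Hence $S$ is the ratio of the values of $\det(1+{\cal CG})=\det{\cal G}\,\det({\cal G}^{-1}+{\cal C})$ at $-\kappa$ and $\kappa$. Now ${\cal G}^{-1}$ is the matrix in Eq.~\eqref{Jost} for the free theory without dimers, and $\det{\cal G}=\Omega_l$ by Eq.~\eqref{Grec}. Restoring the dimer sites multiplies the determinant by an even function of $\kappa$, which proves Eq.~\eqref{Jost}.

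For our constructions it suffices to use a tridiagonal $H$, with diagonal entries $b_j$ and entries $t_j$ linking sites $j-1$ and $j$. We order them as
\begin{equation}
\underbrace{b_{-n_d},\ t_{-n_d+1},\ \ldots,\ b_{-1},\ t_0}_{2n_d\ \text{dimer parameters}},\ \ b_0,\ t_1,\ b_1,\ t_2,\ \ldots
\label{list}
\end{equation}
Shifts of $b_0,t_1,b_1,\ldots$ from their free values are contact interactions with up to $0,2,4,\ldots$ derivatives. For $N\ge2n_d$, an \emph{$N$-chain} is a Hamiltonian in which the first $N$ entries of this list are real LECs and the rest keep their free values. It has $K=N-1-2n_d$.

Set $n=\lfloor N/2\rfloor$ and $h=n-n_d$. For an $N$-chain, expansion of Eq.~\eqref{Jost} with $l=h+1$ along the last row gives
\begin{equation}
D=\Omega_h\left[X(s)+G_h(\kappa)\,Y(s)\right],\qquad
\frac YX=b_h-\bar b_h-\cfrac{t_h^2}{b_{h-1}+s-\cfrac{t_{h-1}^2}{b_{h-2}+s-\cdots}}\ ,
\label{XY}
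\end{equation}
where $X$ is the determinant of $H+s$ on the $n$ sites $j<h$. Apart from the smooth factor $\Omega_h$, this is a theory of $n$ dimers with loop function $G_h$. The wave packets $|0\rangle,\ldots,|h-1\rangle$ play the role of the missing dimer fields.

Let ${\cal A}_N$ be the set of all functions $\Omega_h(X+G_hY)$ with real polynomials $X$ and $Y$, where $X$ is monic of degree $n$ and $\deg Y\le N-n-1$. Since $G_h$ is not even, the function determines the pair $(X,Y)$. Thus ${\cal A}_N$ is an affine space of dimension $N$, in which the renormalization conditions will be linear. These spaces are nested. The inclusion ${\cal A}_{2n}\subset{\cal A}_{2n+1}$ is immediate. The inclusion ${\cal A}_{2n+1}\subset{\cal A}_{2n+2}$ follows from Eq.~\eqref{Orec}, by which raising $h$ by one replaces
\begin{equation}
(X,Y)\ \to\ \left((\bar b_h+s)X+Y,\ -\bar t_{h+1}^{\,2}X\right).
\label{shift}
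\end{equation}
This replacement preserves the greatest common divisor of $X$ and $Y$.

We call a pair \emph{positive} if $Y/X={\rm const}-\sum_{i=1}^n v_i^2/(s+x_i)$, with $v_i>0$ and distinct real $x_i$. Equivalently, $X$ and $Y$ have no common zero and ${\rm Im}\,(Y/X)\ge0$ for ${\rm Im}\,s>0$. Positivity is an open condition. We use the classical correspondence between such functions and continued fractions:
\begin{quote}
\emph{Positive pairs are in one-to-one correspondence with $N$-chains that have all $t_j>0$, and the LECs are analytic functions of the coefficients of the pair.}
\end{quote}
In one direction, a tridiagonal matrix with nonzero $t_j$ has simple eigenvalues and eigenvectors with nonzero end components. In the other, orthonormalizing $v,xv,x^2v,\ldots$, with $x={\rm diag}(x_i)$, brings $x$ to tridiagonal form by analytic operations. The chain is unique because the continued fraction in Eq.~\eqref{XY} can be read off by successive polynomial divisions.

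\section{Leading order}
\label{lo}

In this section we establish the following classification for fixed $n_d\ge0$ and $K\ge0$.
\begin{quote}
\emph{For any running of the LECs, every sequence of cutoffs $\Lambda\to\infty$ has a subsequence on which $S$ tends, at all but finitely many $k>0$, to $P(-\kappa)/P(\kappa)$ with $P$ admissible and}
\begin{equation}
\deg P\le 2n_d+K+1\,.
\label{count}
\end{equation}
\emph{Conversely, every such $P$ is obtained as $\Lambda\to\infty$ with real LECs.}
\end{quote}
We begin with the converse, in the more precise form needed at subleading orders.

\subsection{Construction}
\label{construct}

Let $P$ be admissible of degree $N\ge1$, and let $n_d\le N/2$. We show that there are constants $\zeta>\eta_0>0$, depending only on $N$ and $f$, with the following property. For every $\Lambda\ge M_{lo}/\eta_0$ there is an $N$-chain with all $t_j>0$ and
\begin{equation}
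D^{(0)}(\kappa)=P(\kappa)\,U(\kappa)\,,
\label{D0}
\end{equation}
where $U$ is analytic in the disk $|\kappa|\le\zeta\Lambda$. In units $\Lambda=1$, both $U$ and $1/U$ are bounded there uniformly in $P$.

We use these units and start from the scale-invariant case $P=\kappa^N$. Write
\begin{equation}
G_h(\kappa)=\rho_h\left[\bar L-\sigma(\kappa)\right],\qquad \bar L=\frac{G_h(0)}{\rho_h}\,,\qquad\sigma(\kappa)=\kappa+{\cal O}(\kappa^2/\Lambda)\,.
\label{sigma}
\end{equation}
Then $X+G_hY=[X+G_h(0)Y]-\rho_h\sigma Y$. At $\kappa=0$ the first term vanishes to even order and the second to odd order, so their leading powers cannot cancel. The condition $D={\cal O}(\kappa^N)$ therefore has exactly one solution $D_*$ in ${\cal A}_N$:
\begin{equation}
X_*=s^n\,,\qquad
Y_*=\begin{cases}0\,,&N=2n\,,\\ -s^n/G_h(0)\,,&N=2n+1\,.\end{cases}
\label{fixed}
\end{equation}
Its zero has order exactly $N$. We choose $\zeta$ so that $G_0,\ldots,G_h$ and $D_*/\kappa^N$ are analytic and nonzero on the closed disk $|\kappa|\le\zeta$.

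If the zeros of $P$ lie inside this disk, $D/P$ is analytic there if and only if
\begin{equation}
\frac1{2\pi i}\oint_{|\kappa|=\zeta}d\kappa\,\kappa^{a}\,\frac{D(\kappa)}{P(\kappa)}=0\,,\qquad a=0,\ldots,N-1\,.
\label{div}
\end{equation}
These are $N$ real linear equations on ${\cal A}_N$, with coefficients continuous in $P$. They have a unique solution at $P=\kappa^N$. Hence they have a unique solution $D^{(0)}$, close to $D_*$, whenever $M_{lo}\le\eta_0$ with $\eta_0$ small. Decreasing $\eta_0$ if necessary, we obtain the bounds on $U$, and all zeros of $X$ lie in $|s|<\zeta^2$.

It remains to show that the pair $(X,Y)$ is positive. Restore $\Lambda$ and let it grow at fixed $P$. We look for a monic $\tilde P$ of degree $N$ such that $\tilde P_e+\sigma\tilde P_o$ vanishes at the zeros of $P$, counted with multiplicity. This is again a linear system. In the limit $\sigma\to\kappa$ its unique solution is $P$. Therefore $\tilde P=P+{\cal O}(1/\Lambda)$, and $\tilde P$ is admissible for large $\Lambda$. The pair proportional to $(\tilde P_e+\bar L\tilde P_o,\,-\tilde P_o/\rho_h)$, normalized so that $X$ is monic, solves Eq.~\eqref{div}. It satisfies
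\begin{equation}
\rho_h\,\frac YX=-\frac1{\tilde F(s)+\bar L}\,,\qquad\tilde F=\tilde P_e/\tilde P_o\,.
\label{run}
\end{equation}
The right side has nonnegative imaginary part for ${\rm Im}\,s>0$, and $X$ and $Y$ have no common zero. The pair is thus positive for large $\Lambda$.

Now lower $\Lambda$ continuously to $M_{lo}/\eta_0$. A limit of positive pairs is positive unless $X$ and $Y$ acquire a common zero $s_0$. Such a zero satisfies $|s_0|<\zeta^2\Lambda^2$. The factor $\kappa^2-s_0$ would then divide $D^{(0)}$ in the disk, and so it would divide $P$. This is impossible, because $P_e$ and $P_o$ have no common zero. Positivity therefore holds for all $\Lambda\ge M_{lo}/\eta_0$, however narrow the resonances.

Equations~\eqref{Jost} and \eqref{D0} give
\begin{equation}
S^{(0)}=e^{2\chi^{(0)}}\frac{P(-\kappa)}{P(\kappa)}\,,\qquad
\chi^{(0)}=\frac12\ln\frac{U(-\kappa)}{U(\kappa)}={\cal O}(k/\Lambda)\,.
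\label{S0}
\end{equation}
To realize any admissible $P$ obeying Eq.~\eqref{count}, we use $\min(n_d,\lfloor\frac12\deg P\rfloor)$ of the dimers and decouple the others. The case $P=1$ is the free theory.

If the poles need not be exact at finite cutoff, we can put $\tilde F=F$ in Eq.~\eqref{run}. Then $D\propto\Omega_h(P_e+\sigma P_o)$ gives the same limit, and the LECs follow in closed form from the continued fraction \eqref{XY}. For $h=0$ one has $\bar L=L_1$, and one dimer reproduces the LO running found in Ref.~\cite{HFvK} for a broad resonance, with or without a zero.

\subsection{Number of poles}
\label{number}

We now allow arbitrary LECs, not only chains. The bound \eqref{count} does not follow from counting parameters. The number of $C_{ij}$ grows as $K^2/4$, and operators that vanish on shell at tree level contribute once they are iterated.

Let $N=2n_d+K+1$, so that $h=\lceil K/2\rceil$ and $n=n_d+h$. Set $\Lambda=1$, and choose $l\ge h+2$ such that the interactions involve only sites $j<l-1$. Define ${\sf H}_*={\sf H}-\bar t_l^{\,2}G_l(0)|l-1\rangle\langle l-1|$, and let ${\sf H}'$ be ${\sf H}$ with its last site removed. Equation~\eqref{Jost} becomes
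\begin{equation}
D=\Omega_l\left\{\det({\sf H}_*+s)+\bar t_l^{\,2}\left[G_l(0)-G_l(\kappa)\right]\det({\sf H}'+s)\right\}.
\label{split}
\end{equation}
The ratio of the two determinants is
\begin{equation}
\Phi(s)=\frac{\det({\sf H}_*+s)}{\det({\sf H}'+s)}=\frac1{G_{l-1}(0)}+s-\bar t_{l-1}^{\,2}\,\langle l-2|({\sf H}'+s)^{-1}|l-2\rangle\,.
\label{Phi}
\end{equation}
Hermiticity gives ${\rm Im}\,\Phi\ge{\rm Im}\,s$ in the upper half-plane. It also gives $1\le|\Phi(i)|\le{\rm const}$, where the constant does not depend on the LECs.

Pass to a subsequence on which $|\Phi(i)|$ converges and all eigenvalues of ${\sf H}_*$ and ${\sf H}'$ converge in $[-\infty,\infty]$. Let $n_*$ and $n'$ be the respective numbers of eigenvalues that tend to zero. For each eigenvalue $\lambda$, the factor $(\lambda+s)/|\lambda+i|$ tends to a nonzero polynomial, which vanishes at $s=0$ only if $\lambda\to0$. It follows that $D/|\det({\sf H}'+i)|$ converges uniformly near $\kappa=0$. By the bounds on $|\Phi(i)|$, both terms in Eq.~\eqref{split} survive. They vanish to orders of opposite parity, so the limit has a zero of order exactly
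\begin{equation}
N_0=\min(2n_*,\,2n'+1)\,.
\end{equation}

To bound $N_0$, delete the $n$ sites $j<h$ from both matrices. By Cauchy interlacing, if a matrix has $n+1$ eigenvalues tending to zero, then the remaining block has at least one. Note also that the free block of ${\sf H}_*$ on sites $j,\ldots,l-1$ is invertible, since its determinant is $1/[G_j(0)\cdots G_{l-1}(0)]$.

If $K$ is odd, no interaction is left after the deletion. Thus $n_*\le n$ and $N_0\le2n=N$.

If $K$ is even, only the entry $b_h$ is left. Suppose that $N_0>N=2n+1$. Then both $n_*$ and $n'$ exceed $n$, so both remaining blocks have an eigenvalue tending to zero. The entry $b_h$ must stay bounded, since otherwise the finite eigenvalues of the ${\sf H}_*$ block would approach those of the invertible free block on $h+1,\ldots,l-1$. At a limit point of $b_h$, both block determinants vanish. But they are consecutive leading minors of a tridiagonal matrix with nonzero off-diagonal entries. Their three-term recurrence would force the empty minor, which equals 1, to vanish. Hence $N_0\le N$ in this case too.

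By Hurwitz's theorem, in a small disk $D$ is a constant times $\prod_{j=1}^{N_0}(\kappa-\kappa_j)$ times a function that converges uniformly to a nonvanishing limit. On restoring $\Lambda$, that function contributes $1+{\cal O}(k/\Lambda)$ to $S$. Take a further subsequence on which each $\kappa_j$, in physical units, has a finite limit or goes to infinity. The latter zeros drop out of $S$. We are left with $S\to P(-\kappa)/P(\kappa)$ at all but finitely many $k$, for a real monic $P$ of degree at most $N$. Common factors of $P_e$ and $P_o$ cancel in this ratio and can be removed.

Finally, let $\Phi_\Lambda(s)=\Lambda\Phi(s/\Lambda^2)/(\bar t_l^{\,2}\rho_l)$, with $\Phi$, $\bar t_l$, and $\rho_l$ in cutoff units. For real $k$ we have $|\Phi_\Lambda+\kappa|\ge|k|$, so Eq.~\eqref{split} gives
\begin{equation}
S=\frac{\Phi_\Lambda-\kappa}{\Phi_\Lambda+\kappa}+{\cal O}(k/\Lambda)\,.
\end{equation}
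Unless $P=1$, it follows that $\Phi_\Lambda\to F$ at all but finitely many $s<0$. The $\Phi_\Lambda$ are rational functions of bounded degree. Normalizing their coefficients and taking a convergent subsequence extends this limit to all but finitely many complex $s$. Therefore ${\rm Im}\,F\ge0$ in the upper half-plane, and $P$ is admissible. This completes the classification.

\section{Subleading orders}
\label{sub}

We now add interactions $V^{(1)},V^{(2)},\ldots$ to the $N$-chain of Sec.~\ref{construct} and treat them in distorted-wave perturbation theory. That is, we Taylor expand the $S$ matrix of $H^{(0)}+m\sum_\mu\epsilon^\mu V^{(\mu)}$ at fixed cutoff, and set the bookkeeping parameter $\epsilon$ to 1 afterwards. We keep the poles fixed, so that the series takes the form
\begin{equation}
S=\exp\Big(2\sum_{\mu\ge0}\epsilon^\mu\chi^{(\mu)}\Big)\,\frac{P(-\kappa)}{P(\kappa)}\,.
\label{Sexp}
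\end{equation}
For any $S$ matrix \eqref{target} with $P$ admissible of degree $N\ge1$, and any $n_d\le N/2$, the result is as follows.
\begin{quote}
\emph{For each order $\nu\ge0$ there are constants $\eta_\nu,A_\nu>0$ that depend only on $\nu$, $N$, and $f$. For every $\Lambda\ge\max(M_{hi},M_{lo}/\eta_\nu)$ there are real interactions $V^{(\mu)}$, $\mu\le\nu$, which do not depend on $\nu$ and change only the first $N+\lceil\mu/2\rceil$ entries of the list \eqref{list}. With $J=\lceil\nu/2\rceil$, they give}
\begin{equation}
\bigg|\sum_{\mu=0}^{\nu}\chi^{(\mu)}-\sum_{j=1}^{J}c_j\kappa^{2j-1}\bigg|
\le A_\nu\left(\frac{|k|}{M_{hi}}\right)^{\nu}\left(\frac{|k|}{\Lambda}\right)^{2J+1-\nu}
\qquad\text{\emph{for }}|k|\le\zeta\Lambda\,.
\label{bound}
\end{equation}
\end{quote}
We use units $\Lambda=1$ in the derivation.

\subsection{Perturbations that preserve the poles}

For each $j\ge1$ we look for a direction $\delta D$ in the affine space ${\cal A}_{N+j}$ such that $W_j=\delta D/D^{(0)}$ is analytic for $|\kappa|\le\zeta$ and
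\begin{equation}
\tfrac12\left[W_j(\kappa)-W_j(-\kappa)\right]=\kappa^{2j-1}+{\cal O}(\kappa^{2j+1})\,.
\label{W}
\end{equation}
Analyticity is the set of $N$ conditions \eqref{div} on $\delta D$. Equation~\eqref{W} fixes $j$ Taylor coefficients, which are also contour integrals over $|\kappa|=\zeta$. We thus have $N+j$ real linear equations for $N+j$ unknowns, with coefficients continuous in $P$. We show that at $P=\kappa^N$ the homogeneous system has only the zero solution.

Suppose that $\delta D=D_*W$, where $W$ is analytic and its odd part is ${\cal O}(\kappa^{2j+1})$. Then
\begin{equation}
\delta D(\kappa)D_*(-\kappa)-\delta D(-\kappa)D_*(\kappa)={\cal O}(\kappa^{2N+2j+1})\,.
\label{wr}
\end{equation}
Let $\hat n=\lfloor(N+j)/2\rfloor$ and $\hat h=\hat n-n_d$. Represent $D_*$ and $\delta D$ in ${\cal A}_{N+j}$ by pairs $(\hat X,\hat Y)$ and $(\delta X,\delta Y)$. The left side of Eq.~\eqref{wr} equals
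\begin{equation}
\Omega_{\hat h}(\kappa)\,\Omega_{\hat h}(-\kappa)\left[G_{\hat h}(-\kappa)-G_{\hat h}(\kappa)\right]\big(\hat Y\delta X-\hat X\delta Y\big)\,.
\end{equation}
The prefactor has a simple zero at $\kappa=0$, so the polynomial $\hat Y\delta X-\hat X\delta Y$ is ${\cal O}(s^{N+j})$. Its degree is at most $N+j-1$, and it therefore vanishes identically.

By Eqs.~\eqref{shift} and \eqref{fixed}, the greatest common divisor of $\hat X$ and $\hat Y$ is $s^n$. Consequently $(\delta X,\delta Y)=q(s)\,s^{-n}(\hat X,\hat Y)$ for some polynomial $q$. Since $\deg\delta X<\deg\hat X$, we have $\deg q<n$. But $W=q(s)/s^n$ is regular at the origin, so $q=0$.

The linear system is thus invertible at $P=\kappa^N$ for every regulator. By continuity, if $M_{lo}\le\eta_\nu$ with $\eta_\nu\le\eta_0$ small enough, then $W_1,\ldots,W_J$ exist, are unique, and are bounded on the disk uniformly in $P$.

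\subsection{Renormalization}

With real coefficients $y_j^{(\mu)}$ to be determined, set
\begin{equation}
D=D^{(0)}\left(1+{\cal W}\right),\qquad
{\cal W}=\sum_{\mu=1}^{\nu}\epsilon^\mu\sum_{j=1}^{\lceil\mu/2\rceil}y_j^{(\mu)}W_j\,.
\label{Deps}
\end{equation}
This function belongs to ${\cal A}_{N+J}$. The LO Hamiltonian is also an $(N+J)$-chain with all $t_j>0$, so its pair is positive. By Sec.~\ref{chain}, for small $\epsilon$ the function \eqref{Deps} belongs to a unique such chain, whose LECs are real and analytic in $\epsilon$. Their Taylor coefficients define the $V^{(\mu)}$. When truncated at order $\epsilon^\mu$, Eq.~\eqref{Deps} lies in ${\cal A}_{N+\lceil\mu/2\rceil}$. By uniqueness of the chain, $V^{(\mu)}$ then involves only the first $N+\lceil\mu/2\rceil$ entries.

Equation~\eqref{Jost} now gives Eq.~\eqref{Sexp}, where $\sum_{\mu\ge1}\epsilon^\mu\chi^{(\mu)}$ is minus the odd part of $\ln(1+{\cal W})$. Thus
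\begin{equation}
\chi^{(\mu)}=-\frac12\sum_{j=1}^{\lceil\mu/2\rceil}y_j^{(\mu)}\left[W_j(\kappa)-W_j(-\kappa)\right]+{\cal R}^{(\mu)}\,.
\label{chimu}
\end{equation}
Here ${\cal R}^{(\mu)}$ is the odd part of a finite sum of products of lower-order terms $y_j^{(\mu')}W_j$, whose orders $\mu'$ add up to $\mu$. As renormalization conditions we impose
\begin{equation}
\chi^{(0)}+\cdots+\chi^{(\mu)}=\sum_{j=1}^{\lceil\mu/2\rceil}c_j\kappa^{2j-1}+{\cal O}\big(\kappa^{2\lceil\mu/2\rceil+1}\big)\,.
\label{cond}
\end{equation}
By Eq.~\eqref{W}, this is a triangular linear system for the $y_j^{(\mu)}$, with diagonal entries $-1$ and bounded off-diagonal entries. It always has a unique real solution.

Let $B=\Lambda/M_{hi}\ge1$. We claim that $y_j^{(\mu)}$, and $\chi^{(\mu)}$ on the disk, are bounded by constants times $B^\mu$. For $\chi^{(0)}$ this follows from the bounds on $U$. If the claim holds below order $\mu$, then ${\cal R}^{(\mu)}$ and all lower $\chi^{(\mu')}$ are ${\cal O}(B^\mu)$ on the disk. By Cauchy's estimates, so are their Taylor coefficients. The inputs in Eq.~\eqref{cond} obey $|c_j|\le B^{2j-1}\le B^\mu$. The triangular system gives $y_j^{(\mu)}={\cal O}(B^\mu)$, and Eq.~\eqref{chimu} completes the induction.

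The function on the left of Eq.~\eqref{bound} is therefore analytic and ${\cal O}(B^\nu)$ on the disk, and it vanishes to order $2J+1$ at the origin. By the Schwarz lemma it is bounded by a constant times $B^\nu(|k|/\Lambda)^{2J+1}$. This is Eq.~\eqref{bound}.

The exponent $2J+1-\nu$ is 1 for even $\nu$ and 2 for odd $\nu$. Each $\chi^{(\nu)}$, and hence each order of $T$, has a regulator-independent limit equal to the corresponding order of Eq.~\eqref{target}. For all allowed cutoffs the error in the phase shift is ${\cal O}(k^{\nu+1}/M_{hi}^{\nu+1})$, both at and away from a narrow resonance. In this range there are no exceptional cutoffs of the kind found with singular long-range potentials \cite{GE}.

The number of LECs cannot be reduced, because through order $\nu$ Eq.~\eqref{target} contains $N+\lceil\nu/2\rceil$ independent parameters. New interactions are needed only at odd orders. For a broad resonance with one dimer, the list \eqref{list} consists of the residual mass and the coupling at LO, the nonderivative contact term at NLO, the two-derivative term at N$^3$LO, and so on. The derivative dimer coupling expected at N$^2$LO in Ref.~\cite{HFvK} is not required at any order. Without the dimer, the six-derivative term is first needed at N$^3$LO, one order later than estimated in Ref.~\cite{HSFvK}.

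\section{Resonance with an amplitude zero}
\label{zero}

The three situations studied in Ref.~\cite{HFvK} can be parametrized together by
\begin{equation}
-\frac1F=c+\frac{\gamma}{k^2-k_r^2}\,,\qquad\gamma>0\,.
\label{F3}
\end{equation}
The scattering length, the effective range, and the position of the amplitude zero are given by
\begin{equation}
a_0=c-\frac{\gamma}{k_r^2}\,,\qquad r_0=-\frac{2\gamma}{a_0^2k_r^4}\,,\qquad k_0^2=k_r^2-\frac\gamma c\,.
\end{equation}
In all three, $k_r\sim M_{lo}$. A broad resonance has $\gamma\sim M_{lo}$, and it has a low-energy zero if $c\sim1/M_{lo}$. A narrow resonance has $\gamma\sim M_{lo}^2/M_{hi}$ and $c\sim1/M_{hi}$, which also gives $|k_0|\sim M_{lo}$.

By Eq.~\eqref{count}, a dimerless potential with two derivatives leads to at most two poles. Then $F$ is linear in $k^2$, and there is no zero. Four derivatives are necessary, and the 3-chain shows that they suffice. For $n_d=0$ and $h=1$,
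\begin{equation}
e_0=\frac1{\sqrt{L_3}}\,,\qquad e_1=\frac{p^2-\bar b_0}{\bar t_1\sqrt{L_3}}\,,\qquad\bar b_0=\frac{L_5}{L_3}\,,\qquad
\bar t_1^{\,2}G_1=\bar b_0+s-\frac{L_3}{I_0}\,.
\end{equation}
The quantities in Eq.~\eqref{sigma} are
\begin{equation}
\rho_1=\frac{L_3}{\bar t_1^{\,2}L_1^2}\,,\qquad
\bar L=L_1\left(\frac{L_1L_5}{L_3^2}-1\right),\qquad
\sigma(\kappa)=\frac{L_1^2}{I_0(\kappa)}-L_1-\frac{L_1^2}{L_3}\,\kappa^2\,.
\end{equation}
Comparing Eq.~\eqref{XY} with Eq.~\eqref{run} for $\tilde F=F$, we find
\begin{equation}
b_0=k_r^2+\frac{\gamma\bar L}{1-c\bar L}\,,\qquad
\rho_1t_1^2=\frac{\gamma}{(1-c\bar L)^2}\,,\qquad
\rho_1(b_1-\bar b_1)=\frac{c}{1-c\bar L}\,.
\end{equation}
The sign of $t_1$ is immaterial. In momentum space the potential is
\begin{align}
\langle\vec p\,'|V|\vec p\,\rangle=\frac{4\pi}{mL_3}\,f(p'^2/\Lambda^2)f(p^2/\Lambda^2)\bigg\{&k_r^2+\frac{\gamma\bar L}{1-c\bar L}-\bar b_0
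+\bigg(\frac{L_1\sqrt{\gamma/L_3}}{1-c\bar L}-1\bigg)\left(p'^2+p^2-2\bar b_0\right)\notag\\
&+\frac{L_1^2}{L_3}\,\frac{c}{1-c\bar L}\left(p'^2-\bar b_0\right)\left(p^2-\bar b_0\right)\bigg\}\,.
\label{V4}
\end{align}
For a sharp cutoff, $L_j=2\Lambda^j/(j\pi)$, $\bar b_0=3\Lambda^2/5$, and $\bar L=8\Lambda/(5\pi)$.

The exact $S$ matrix of this potential is
\begin{equation}
S=\frac{I_0(-\kappa)}{I_0(\kappa)}\,\frac{F+\sigma(-\kappa)}{F+\sigma(\kappa)}
=\frac{F+ik}{F-ik}+{\cal O}(k/\Lambda)\,.
\label{S4}
\end{equation}
For $c\sim1/M_{lo}$, the limit is the LO amplitude of Ref.~\cite{HFvK} for a broad resonance with a zero. With the narrow scaling, it is the amplitude found there through NLO at generic momenta. In the narrow case one expands Eq.~\eqref{V4} in $c$, so that the four-derivative term is a perturbation. Each order is finite, because Eq.~\eqref{S4} depends on $c$ only through $F$. This solves the first problem of Ref.~\cite{HFvK}.

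As a check, take $c=0$, for which $r_0=-2/\gamma$. The coefficient of $p'^2+p^2$ in the braces becomes $[-2L_1^2/(r_0L_3)]^{1/2}-1$. This is the square-root running found for two poles in Refs.~\cite{PBC,HSFvK}. We now recognize it as the coupling of the wave packet $|0\rangle$, which acts as the dimer.

\section{Toy Model}
\label{toy}

We turn to local potentials of range $R\sim1/M_{hi}$ as underlying theories. The scaling for a broad resonance with a zero is realized if the poles and the zero can be held at fixed momenta as $R\to0$. In terms of the logarithmic derivative ${\cal L}$ of the radial wavefunction just outside the potential,
\begin{equation}
k\cot\delta=\frac{{\cal L}\cos kR+k\sin kR}{\cos kR-{\cal L}\,k^{-1}\sin kR}\,,
\label{match}
\end{equation}
and the poles satisfy ${\cal L}=ik$.

\subsection{A well with one shell}

The model of Refs.~\cite{Gelman,HSFvK,HFvK} is $mV(r)=(\alpha/R)\,\delta(r-R)-(\beta/R)^2\,\theta(R-r)$. With $z=k^2$ and $Q^2=\beta^2+zR^2$, it has ${\cal L}(z)=(\alpha+Q\cot Q)/R$. The partial fractions of the cotangent express ${\cal L}$, up to constants, as a sum of poles at $z_j=(j^2\pi^2-\beta^2)/R^2$, $j\ge1$, with residues $\gamma_j=2j^2\pi^2/R^3$.

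Suppose that $\alpha$ and $\beta$ are tuned so that there is a resonance at fixed $k_\pm=\pm k_R-ik_I$, with $k_R,k_I>0$. Let $z_\pm=k_\pm^2$. Subtracting the two equations ${\cal L}(z_\pm)=ik_\pm$ gives
\begin{equation}
\sum_j\frac{\gamma_j}{|z_+-z_j|^2}=\frac1{2k_I}\,.
\label{sumrule}
\end{equation}
Each term is positive, so $|z_+-z_j|^2\ge4\pi^2k_I/R^3$ for every $j$. Linear interpolation between $z_+$ and $z_-$, with its exact remainder, reads
\begin{equation}
{\cal L}(z)=\frac{k_R^2+k_I^2-z}{2k_I}+(z-z_+)(z-z_-)\sum_j\frac{\gamma_j}{|z_+-z_j|^2\,(z-z_j)}\,.
\end{equation}
By Eq.~\eqref{sumrule}, the last term is ${\cal O}(R^{3/2})$ on any bounded set of $z$. The denominator in Eq.~\eqref{match} then tends to 1, and the amplitude has no low-energy zero. No choice of $\alpha$ and $\beta$ can realize the scenario, which explains why none was found in Ref.~\cite{HFvK}.

\subsection{Several shells}

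Let $P$ be admissible of odd degree $N=2n+1$. As in Sec.~\ref{chain}, we can write
\begin{equation}
F=F_\infty-\cfrac{\Gamma_n}{B_n+s-\cfrac{\Gamma_{n-1}}{B_{n-1}+s-\cdots}}\ ,
\label{Fcf}
\end{equation}
with real $B_1,\ldots,B_n$ and positive $\Gamma_1,\ldots,\Gamma_n$. Consider $N$ equally spaced shells,
\begin{equation}
V(r)=\frac1{m\ell}\sum_{j=1}^N\lambda_j\,\delta(r-j\ell)\,,\qquad R=N\ell\,,
\label{shells}
\end{equation}
with strengths
\begin{equation}
\lambda_{2i-1}=-2+\varepsilon_{i-1}+\varepsilon_i+\tfrac23\ell^2B_i\,,\qquad
\lambda_{2i}=-2+\frac1{\varepsilon_i}\,,\qquad
\lambda_N=-1+\varepsilon_n+\ell F_\infty\,,
\label{lam}
\end{equation}
for $i=1,\ldots,n$. Here $\varepsilon_0=0$, $\varepsilon_i=\frac23\ell^2\sqrt{\Gamma_i}$ for $0<i<n$, and $\varepsilon_n=(\frac23\ell^3\Gamma_n)^{1/2}$ if $n>0$. Each attractive shell supports a state near threshold, and the repulsive shells between them make the couplings weak.

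Let $x=\kappa\ell$ and $\xi=x^{-1}\sinh x$. Matching at the shells shows that the values $u_j=u(j\ell)$ of the radial wavefunction satisfy
\begin{equation}
u_{j+1}+u_{j-1}=d_ju_j\,,\qquad d_j=2\cosh x+\lambda_j\xi\,,\qquad u_0=0\,,\quad u_1=1\,,
\end{equation}
and that ${\cal L}=(u_{N+1}/u_N-\cosh x)/(\ell\xi)$. Define $Z_i=u_{2i}/u_{2i-1}-1/d_{2i}$, so that $Z_1=d_1-1/d_2$. Two steps of the recurrence give
\begin{equation}
\frac{u_{2i+2}}{u_{2i+1}}=d_{2i+1}-\frac1{d_{2i}}-\frac1{d_{2i}^2Z_i}\,.
\label{twostep}
\end{equation}
At fixed $\kappa$ and small $\ell$,
\begin{equation}
\frac1{d_{2i}}=\varepsilon_i\left[1+{\cal O}(\ell^2)\right],\quad
d_{2i-1}=\varepsilon_{i-1}+\varepsilon_i+\tfrac23\ell^2(B_i+s)+o(\ell^2)\,,\quad
d_N=1+\varepsilon_n+\ell F_\infty+{\cal O}(\ell^2)\,.
\end{equation}
Except at finitely many $s$, the limits $\hat Z_i$ of $3Z_i/(2\ell^2)$ therefore exist. They obey $\hat Z_1=B_1+s$ and $\hat Z_{i+1}=B_{i+1}+s-\Gamma_i/\hat Z_i$. Equation~\eqref{twostep} with $i=n$ then gives ${\cal L}\to F_\infty-\Gamma_n/\hat Z_n=F$, and so $k\cot\delta\to F$.

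The background has natural size. The Jost function is $e^{-Nx}(u_{N+1}-e^{-x}u_N)$. If we multiply it by $\varepsilon_1\cdots\varepsilon_n$ and let $\ell\to0$ at fixed $x$, it converges uniformly on bounded sets to
\begin{equation}
e^{-Nx}\,\xi^n\,(2\cosh x-2\xi)^n\,(e^x-\xi)\,.
\end{equation}
This function has a zero of order exactly $N$ at $x=0$. By Hurwitz's theorem there are exactly $N$ shallow poles, and $\chi$ is analytic and bounded in a disk of radius proportional to $1/\ell$. The model thus has the form \eqref{target} with $M_{hi}\sim1/\ell$.

For $N=3$ the parameters are
\begin{equation}
B_1=k_0^2\,,\qquad\Gamma_1=-\frac{r_0k_0^4}2\,,\qquad F_\infty=-\frac1{a_0}-\frac{r_0k_0^2}2\,.
\end{equation}
As an example with a single low-energy scale $M$, take $P=(\kappa+M)[(\kappa+M)^2+M^2]$. Then $F=3M-10M^3/(s+4M^2)$, and the three strengths are
\begin{equation}
\lambda_1=-2+\varepsilon_1+\tfrac83(M\ell)^2\,,\qquad\lambda_2=-2+\frac1{\varepsilon_1}\,,\qquad\lambda_3=-1+\varepsilon_1+3M\ell\,,\qquad
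\varepsilon_1=\sqrt{\tfrac{20}3(M\ell)^3}\,.
\end{equation}
As $M\ell\to0$, this potential has a broad resonance at $k=(\pm1-i)M$, a virtual state at $k=-iM$, and an amplitude zero at $k_0=2M$. The zero is on the real axis already for small $\ell$, since $\tan\delta$ changes sign through it. This solves the second problem of Ref.~\cite{HFvK}.

An admissible $F$ with even $N$ is the limit as $\epsilon\to0^+$ of $F/(1+\epsilon F)$, which is admissible with odd $N$. Every LO $S$ matrix of Sec.~\ref{lo} is therefore a zero-range limit of local potentials. Whether resonant point interactions arise from shrinking potentials was asked in Ref.~\cite{Fewster}, and the resonances of compactly supported potentials were characterized abstractly in Ref.~\cite{Korotyaev}. Equation~\eqref{lam} provides an explicit realization at the level of the $S$ matrix.

\section{Conclusion}
\label{concl}

We have determined all $s$-wave amplitudes that Hermitian contact interactions and non-ghost dimer fields can produce when a separable cutoff is removed. They are the rational amplitudes of the form \eqref{Rfun} with at most $2n_d+K+1$ poles. The negative effective range and the location of resonances in the lower half-plane, found in Refs.~\cite{HSFvK,HFvK} for two and three poles, are the first cases of this classification. Dimer fields are optional, since each can be replaced by four more derivatives.

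Around any of these amplitudes the EFT is renormalizable to all orders. One new LEC enters at each odd order, and the residual cutoff dependence obeys Eq.~\eqref{bound} regardless of the resonance widths. For a resonance with an amplitude zero, Eq.~\eqref{V4} is a dimerless potential with the smallest possible number of derivatives. Three delta shells provide an underlying theory for the broad case.

These results concern on-shell two-body scattering in one channel, and they hold order by order; we have not addressed the convergence of the full series. Formulations with different $n_d$ may need different few-body forces. That question, and the inclusion of the Coulomb interaction, remain to be studied. Because the potential \eqref{V4} is Hermitian and energy independent, it can be used directly in the few-body methods suited to the task.

\end{document}
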